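# A short proof of the Pasillas-Lépine–Respondek theorem on Goursat structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pasillas-Lépine and Respondek proved that three local invariants of a Goursat structure determine one another: the singularity type, the growth vector, and the abnormal curves of the derived flag. We give a short, self-contained proof based on the adjoint equation, which is triangular in a suitable frame. The vanishing orders of its solutions along one curve give the growth vector. The same equation, read at one instant, gives all abnormal curves.

## 1. The theorem

### Definitions

Manifolds, vector fields and distributions are smooth, and $\langle\cdots\rangle$ denotes span. The *derived flag* and the *Lie flag* of a distribution $D$ are defined by $D^{(0)}=D_0=D$ and
$$D^{(i+1)}=D^{(i)}+[D^{(i)},D^{(i)}],\qquad D_{k+1}=D_k+[D,D_k].$$
On a manifold of dimension $n\ge3$, $D$ is a *Goursat structure* if $D^{(i)}$ has constant rank $i+2$ for $0\le i\le n-2$. Its *growth vector* at $p$ is the sequence of dimensions $\dim D_k(p)$, stopped when it reaches $n$.

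For $0\le i\le n-4$, let $C_i$ be the characteristic distribution of $D^{(i+1)}$. It consists of the sections $Y$ of $D^{(i+1)}$ with $[Y,D^{(i+1)}]\subset D^{(i+1)}$. For $0\le s\le n-5$ and $1\le j\le s$, put
$$S^{(s)}_0=\{q: D^{(s)}(q)=C_{s+1}(q)\},$$
$$S^{(s)}_j=\{q\in S^{(s)}_{j-1}: D^{(s-j)}(q)\cap T_qS^{(s)}_{j-1}\ne C_{s-j}(q)\}.$$
All other $S^{(s)}_j$ are empty. The *singularity type* at $p$ is the word $w_{n-4}\cdots w_0$ in which $w_i=a_{j+1}$ if $p\in S_j^{(i+j)}$, and $w_i=a_0$ if there is no such $j$. Lemma 2 shows that these definitions make sense.

Let $E$ be a distribution with local frame $(F_\alpha)$. Let $\gamma$ be an absolutely continuous curve with $\dot\gamma=\sum u_\alpha F_\alpha$ almost everywhere. The *adjoint equation* for an absolutely continuous covector $\lambda(t)$ along $\gamma$ is
$$\frac{d}{dt}\,\lambda(Y)=\sum_\alpha u_\alpha\,\lambda([F_\alpha,Y])\quad\text{a.e., for every vector field }Y. \tag{1}$$
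In coordinates this is the usual linear equation $\dot\lambda=-\partial H/\partial x$, where $H=\sum u_\alpha\lambda(F_\alpha)$. The curve $\gamma$ is *abnormal* for $E$ if (1) has a nowhere zero solution that annihilates $E$. This does not depend on the frame.

**Theorem A** (Pasillas-Lépine–Respondek [PR, Theorem 1]). *Let $D$ and $\tilde D$ be Goursat structures on manifolds of dimension $n\ge3$, and let $p$ and $\tilde p$ be points of these manifolds. The following are equivalent.*

*(i) The singularity types of $D$ at $p$ and of $\tilde D$ at $\tilde p$ are equal.*

*(ii) The growth vectors of $D$ at $p$ and of $\tilde D$ at $\tilde p$ are equal.*

*(iii) There is a diffeomorphism $\varphi$ between neighbourhoods of $p$ and $\tilde p$, with $\varphi(p)=\tilde p$, that maps the abnormal curves of $D^{(i)}$ onto those of $\tilde D^{(i)}$ for every $i\ge0$.*

We prove (i)⇔(ii) in an explicit form. For $0\le s\le n-5$, put
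$$\ell_s=\#\{j: p\in S^{(s)}_j\}.$$
The singularity type records exactly which sets $S^{(s)}_j$ contain $p$, and these sets decrease with $j$. So the singularity type and the sequence $(\ell_s)$ determine each other. Hence (i)⇔(ii) follows from the next statement.

**Theorem B.** *For $0\le i\le n-3$, let $m_i$ be the number of entries equal to $i+2$ in the growth vector at $p$. Then $m_i=1$ for $i\le1$, and for $0\le s\le n-5$,*
$$m_{s+2}=\ell_s\,m_{s+1}+m_{s+1-\ell_s},\qquad \ell_s=\left\lceil \frac{m_{s+2}}{m_{s+1}}\right\rceil-1 .$$

For example, the type $a_0a_1a_1a_2$ has $\ell=(0,2,1)$. Thus $m=(1,1,1,3,4)$, and the growth vector is $(2,3,4,5,5,5,6,6,6,6,7)$.

### Earlier proofs

The proof in [PR] converts a Goursat germ to a Kumpera–Ruiz normal form [KR], and then to a car with trailers. It computes the singularity type in both models and invokes Jean's formula for the growth vector of the car, which is the main theorem of [J]. A combinatorial argument on words then shows that this formula is injective. Abnormal curves are treated separately, in three lemmas that use three further normal forms.

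Mormul [M] later solved Jean's recurrences explicitly. The most direct derivation of the growth vector that I know is due to Colley, Kennedy and Shanbrom [CKS1, CKS2]. They work in the monster tower of Montgomery and Zhitomirskii [MZ1, MZ2] and need no trailers. They bound the Lie flag from above using focal orders [CKS2, §§6–8]. They then prove the bound sharp by constructing particular sections in which leading terms do not cancel [CKS2, §9]. The link with code words uses the theory of curve invariants in [CKS1].

Sikorski [S] has recently shown that growth vectors separate singularity classes of special multi-flags. His result is restricted to normal forms whose constants all vanish.

For (i)⇔(iii), I know of no proof other than that of [PR].

### What is new

The contribution is the proof. It uses no result about Goursat structures that is not proved below, and it is simpler in three places.

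1. **Sharpness of the bound on the Lie flag** follows by comparing vanishing orders in the triangular system (7), along a single curve. There are no cancellations to control. The argument also shows that one vector field $X$ and the brackets $\operatorname{ad}_X^k\partial_0$ give the whole Lie flag at $p$.
2. **All absolutely continuous abnormal curves** come from the same system, in the same chart, by a pointwise argument. Regular and singular points are treated together.
3. **The combinatorics of words** is replaced by the division in Theorem B.

Several ingredients are known. Lemma 1 is the Kumpera–Ruiz theorem, proved by the classical deprolongation argument as in [PR, MZ1]. Lemma 2 is in [PR]. The frame $(e_i)$, formula (6), and the idea of bounding the Lie flag by orders of coefficients are in [CKS2]. The recursion in Theorem B is a form of the classical proximity relation for multiplicities of plane curves; compare [CKS1, CKS2]. The link between abnormal curves and curves with constant projection to the underlying contact manifold appears in [MZ2].

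## 2. Coordinates and the triangular system

On $\mathbb R^n$ use coordinates $x_0,\dots,x_{n-1}$. Write $\partial_i=\partial/\partial x_i$ and $V_i=\langle\partial_0,\dots,\partial_i\rangle$, with $V_{-1}=0$. Given $I\subset\{0,\dots,n-5\}$, put $f_{n-2}=\partial_{n-1}$ and, for $i=n-3,\dots,0$,
$$f_i=\begin{cases}f_{i+1}+x_i\,\partial_{i+1},& i\notin I,\\ x_i\,f_{i+1}+\partial_{i+1},& i\in I.\end{cases}\tag{2}$$
Thus $f_i$ is a nowhere zero combination of $\partial_{i+1},\dots,\partial_{n-1}$ whose coefficients depend only on $x_i,\dots,x_{n-1}$. We call $\langle\partial_0,f_0\rangle$ the *model* defined by $I$.

**Lemma 1.** *Let $D$ be a Goursat structure and $p$ a point. There are a set $I\subset\{0,\dots,n-5\}$ and coordinates near $p$ such that $D=\langle\partial_0,f_0\rangle$ and $x_s(p)=0$ for all $s\in I$.*

The other coordinates need not vanish at $p$.

*Proof.* Choose a line field $L\subset D$ with $[L,D^{(1)}]\subset D^{(1)}$. If $n=3$, any line field in $D$ will do. If $n\ge4$, the bracket induces a nowhere zero skew form on the rank three bundle $D^{(1)}$, with values in the line bundle $D^{(2)}/D^{(1)}$. Let $L$ be its kernel. This is a line, and it lies in $D$ because $D$ is an isotropic plane. We prove the lemma, together with $L=\langle\partial_0\rangle$, by induction on $n$.

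Let $\pi$ be the local projection onto the space $N$ of leaves of $L$. Flows along $L$ preserve $D^{(1)}$, so $D^{(1)}=d\pi^{-1}(D')$ for a rank two distribution $D'$ on $N$. It follows that $D^{(i+1)}=d\pi^{-1}(D'^{(i)})$ for all $i$. Thus $D'=TN$ if $n=3$, and $D'$ is Goursat if $n\ge4$. In both cases $N$ has coordinates $x_1,\dots,x_{n-1}$ in which $D'=\langle\partial_1,f_1\rangle$, by induction in the second case.

The line $d\pi(D(q))$ is spanned by $a(q)f_1+b(q)\partial_1$, with $a$ and $b$ smooth. If $a(p)\ne0$, set $x_0=b/a$ and leave $0$ out of $I$. Otherwise set $x_0=a/b$ and put $0$ in $I$. The derivative of $x_0$ along $L$ is nonzero at $p$, since otherwise $D^{(1)}(p)=D(p)$. So $x_0,\dots,x_{n-1}$ are coordinates, and in them $L=\langle\partial_0\rangle$ and $D=\langle\partial_0,f_0\rangle$.

For $n\le4$ the direction of $\partial_1$ in $D'(\pi(p))$ can be chosen freely: through the coordinates on $N$ if $n=3$, and through the line field on $N$ if $n=4$. We choose it so that $a(p)\neq0$. This gives $I\subset\{0,\dots,n-5\}$ in every dimension. ∎

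From now on we work in a model. Put $X=f_0+\partial_0$ and $e_0=\partial_0$. For $0\le i\le n-3$, put
$$e_{i+1}=[\partial_i,f_i]=\begin{cases}\partial_{i+1},&i\notin I,\\ f_{i+1},&i\in I.\end{cases}$$
Up to sign, this is the only nonzero bracket among $\partial_0,\dots,\partial_i,f_i$. By (2), $\langle f_i,e_{i+1}\rangle=\langle f_{i+1},\partial_{i+1}\rangle$. Hence
$$D^{(i)}=V_i+\langle f_i\rangle=\langle X,e_0,\dots,e_i\rangle\quad(i\le n-2),\qquad C_i=V_i\quad(i\le n-4).\tag{3}$$

Define monomials
$$\mu_i=\prod_{s\in I,\ s\le i-2}x_s ,$$
so that $\mu_0=\mu_1=1$. For $1\le i\le n-2$, iterating (2) gives
$$f_0\equiv\mu_if_{i-1}\pmod{V_{i-1}},\tag{4}$$
and therefore
$$f_0(x_i)=\begin{cases}\mu_i\,x_{i-1},&i-1\notin I,\\ \mu_i,&i-1\in I.\end{cases}\tag{5}$$

Every $e_i$ commutes with $\partial_0$. We claim that
$$[f_0,e_i]\equiv\pm\mu_i\,e_{i+1}\pmod{D^{(i)}}\qquad(0\le i\le n-3).\tag{6}$$
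For $i=0$ this is the definition of $e_1$. For $i\ge1$, the field $e_i$ commutes with $\partial_0,\dots,\partial_{i-1}$, so (4) gives $[f_0,e_i]\equiv\mu_i[f_{i-1},e_i]$. The last bracket is either $[f_i+x_{i-1}\partial_i,\partial_i]=-e_{i+1}$ or $[x_{i-1}f_i+\partial_i,f_i]=e_{i+1}$. This proves (6).

Now let $\dot\gamma=uf_0+v\partial_0$, and let $\lambda$ solve (1) along $\gamma$ with $\lambda(X)\equiv0$. Put $h_i=\lambda(e_i)$. By (3) and (6), there are smooth functions $c_{ij}$ on $\mathbb R^n$ such that, along $\gamma$,
$$\dot h_i=u\Big(\pm\mu_i\,h_{i+1}+\sum_{j\le i}c_{ij}h_j\Big)\qquad(0\le i\le n-3).\tag{7}$$
Both halves of the proof rest on this triangular system.

We also need the singularity type in these coordinates.

**Lemma 2.** *Let $0\le i\le s\le n-5$. If $I\cap[i,s]=\{s\}$, then $S^{(s)}_{s-i}=\{x_i=\dots=x_s=0\}$, and $f_i=\partial_{s+1}$ on this set. Otherwise $S^{(s)}_{s-i}$ is empty.*

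*Proof.* We use descending induction on $i$. By (3), $q\in S_0^{(s)}$ means that $f_s(q)$ is a multiple of $\partial_{s+1}$. By (2), this means that $s\in I$ and $x_s(q)=0$, and then $f_s(q)=\partial_{s+1}$.

Let $i<s$. We may assume that the preceding set $S^{(s)}_{s-i-1}$ is nonempty. It then equals $\{x_{i+1}=\dots=x_s=0\}$, and $I\cap[i+1,s]=\{s\}$. Its tangent spaces contain $C_i=V_i$. So $S^{(s)}_{s-i}$ is the set of its points at which $f_i$ is tangent to it. If $i\in I$, there are no such points, since $f_i(x_{i+1})=1$. If $i\notin I$, then
$$f_i=x_i\partial_{i+1}+\dots+x_{s-1}\partial_s+\partial_{s+1}+x_sf_{s+1}.$$
This is tangent exactly where $x_i=0$, and there it equals $\partial_{s+1}$. ∎

Let $s(i)$ be the least element of $I$ that is at least $i$, and put
$$\Sigma_i=\{x_i=\dots=x_{s(i)}=0\}.$$
If $I$ has no such element, put $\Sigma_i=\emptyset$. By Lemma 2, the singularity type at $p$ is given by
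$$w_i=a_{\operatorname{codim}\Sigma_i}\ \text{ if }p\in\Sigma_i,\qquad w_i=a_0\ \text{ otherwise}.\tag{8}$$
In the coordinates of Lemma 1 it follows that $I=\{s:w_s=a_1\}=\{s:\ell_s>0\}$.

## 3. The growth vector

Take coordinates as in Lemma 1, and let $\sigma$ be the integral curve of $X$ with $\sigma(0)=p$. Write $\nu(h)\in\{0,1,\dots,\infty\}$ for the order of vanishing at $t=0$ of a smooth function $h(t)$. For a function $g$ on the chart, write $\nu(g)=\nu(g\circ\sigma)$. Then
$$\nu(g)=1+\nu(Xg)\quad\text{whenever } g(p)=0.\tag{9}$$

We have $X(x_0)=1$. For $1\le i\le n-2$, (5) shows that $X(x_i)=f_0(x_i)$ is a monomial in $x_0,\dots,x_{i-1}$. By induction, $\nu(x_0),\dots,\nu(x_{n-2})$ are finite. Define
$$m_i=1+\nu(\mu_i)\quad(0\le i\le n-3),\qquad b_i=m_0+\dots+m_{i-1}\quad(0\le i\le n-2),$$
and put $b_{n-1}=\infty$. The next proposition shows that these $m_i$ are the numbers in Theorem B.

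**Proposition 3.** *If $b_i\le k<b_{i+1}$, then $D_k(p)=D^{(i)}(p)$.*

*Proof. Upper bound.* Let $J_r$ be the ideal of smooth functions generated by the monomials $g$ in $x_0,\dots,x_{n-2}$ with $\nu(g)\ge r$. It contains $1$ if $r\le0$, and its elements vanish at $p$ if $r>0$. Also $J_rJ_{r'}\subset J_{r+r'}$.

Let $Z$ be $X$ or $\partial_0$. Then $Z(x_i)\in J_{\nu(x_i)-1}$ for $i\le n-2$. For $X$ this follows from (9), because $X(x_i)$ is a monomial. For $\partial_0$ it follows from $\nu(x_0)\le1$. By the Leibniz rule, $Z(J_r)\subset J_{r-1}$.

Consider the increasing sequence of modules of vector fields
$$G_k=D+\sum_{i=1}^{n-2}J_{b_i-k}\,e_i .$$
We check that $[Z,G_k]\subset G_{k+1}$. First, $[Z,D]\subset D+\langle e_1\rangle\subset G_1$, since $b_1=1$. Next, for $g\in J_{b_i-k}$,
$$[Z,ge_i]=Z(g)\,e_i+g\,[Z,e_i].$$
The first term lies in $G_{k+1}$. By (6), the second is an element of $gD^{(i)}\subset G_k$ plus, if $i<n-2$, a multiple of $g\mu_ie_{i+1}$. That multiple lies in $G_{k+1}$ because
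$$g\mu_i\in J_{b_i-k+m_i-1}=J_{b_{i+1}-(k+1)}.$$
Since $X$ and $\partial_0$ span $D$, induction gives $D_k\subset G_k$. Evaluating at $p$, we get $D_k(p)\subset D^{(i)}(p)$ for $k<b_{i+1}$.

*Lower bound.* Fix $1\le i\le n-2$. Solve (1) along $\sigma$, with $\lambda(0)$ annihilating $D^{(i-1)}(p)$ but not $e_i(p)$. Here (1) reads $\frac d{dt}\lambda(Y)=\lambda([X,Y])$. So $\lambda(X)\equiv0$, and (7) holds with $u=1$. The functions $h_0,\dots,h_{i-1}$ vanish at $0$, and $h_i$ does not. We claim that
$$\nu(h_j)=m_j+\nu(h_{j+1})\qquad(0\le j<i).$$

Suppose the claim holds for all indices less than $j$. Then $h_0,\dots,h_j$ all have order at least $\nu(h_j)$, whereas $\dot h_j$ has order $\nu(h_j)-1$. By (7), $\mu_jh_{j+1}$ has order $\nu(h_j)-1$. This is also true if $\nu(h_j)=\infty$. Since $\nu(\mu_j)=m_j-1$, the claim holds for $j$.

As $\nu(h_i)=0$, we obtain $\nu(h_0)=b_i$. The $k$-th derivative of $h_0$ is $\lambda(\operatorname{ad}_X^k\partial_0)$. Hence the section
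$$Y_i=\operatorname{ad}_X^{\,b_i}\partial_0$$
of $D_{b_i}$ satisfies $Y_i(p)\notin D^{(i-1)}(p)$. By the upper bound, $Y_i(p)\in D^{(i)}(p)$. This holds for every $i$, so the values of $X,\partial_0,Y_1,\dots,Y_i$ at $p$ form a basis of $D^{(i)}(p)$. They all lie in $D_{b_i}(p)$. ∎

**Proof of Theorem B.** Since $\mu_0=\mu_1=1$, we have $m_i=1$ for $i\le1$. Since $\mu_i$ divides $\mu_{i+1}$, the sequence $(m_i)$ is nondecreasing.

Fix $s$ and put $r=s+1-\ell_s$. If $\ell_s=0$, then $s\notin I$, so $m_{s+2}=m_{s+1}$. This is the recursion in that case.

If $\ell_s>0$, then $s\in I$, so $m_{s+2}=m_{s+1}+\nu(x_s)$. By Lemma 2, $r$ is the least index such that $I\cap[r,s]=\{s\}$ and $x_r,\dots,x_s$ vanish at $p$. By minimality, either $r=0$, or $r-1\in I$, or $x_{r-1}(p)\ne0$. In each case, (5) or $X(x_0)=1$ shows that $X(x_r)$ is $\mu_r$ times a function that is nonzero at $p$. For $r<j\le s$, (5) gives $X(x_j)=\mu_jx_{j-1}=\mu_{s+1}x_{j-1}$. By (9),
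$$\nu(x_r)=m_r,\qquad \nu(x_j)=m_{s+1}+\nu(x_{j-1})\quad(r<j\le s).$$
So $\nu(x_s)=(\ell_s-1)m_{s+1}+m_r$, and therefore $m_{s+2}=\ell_sm_{s+1}+m_r$.

In both cases $0<m_r\le m_{s+1}$. Dividing the recursion by $m_{s+1}$ gives $\lceil m_{s+2}/m_{s+1}\rceil=\ell_s+1$. ∎

This proves (i)⇔(ii).

## 4. Abnormal curves

For $i\ge n-2$, the distribution $D^{(i)}$ is the whole tangent bundle and has no abnormal curves. Put $A_{n-3}(q)=V_{n-4}$. For $0\le i\le n-4$, put
$$A_i(q)=\begin{cases}V_i,&q\notin\Sigma_i,\\ V_i\,\cup\,\big(V_{i-1}+\langle\partial_{s(i)+1}\rangle\big),&q\in\Sigma_i.\end{cases}$$

**Proposition 4.** *Let $0\le i\le n-3$. An absolutely continuous curve $\gamma$ in a model is abnormal for $D^{(i)}$ if and only if $\dot\gamma(t)\in A_i(\gamma(t))$ for almost every $t$.*

In particular, abnormal and locally abnormal curves coincide in a model, so Theorem A holds with either notion.

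*Proof. Reduction to $i=0$.* The coefficients of the frame $\partial_0,\dots,\partial_i,f_i$ do not depend on $x_0,\dots,x_{i-1}$. A covector annihilating $D^{(i)}$ has no components along $dx_0,\dots,dx_{i-1}$. So $\gamma$ is abnormal for $D^{(i)}$ exactly when its projection $(x_i,\dots,x_{n-1})$ is abnormal for $\langle\partial_i,f_i\rangle$. This distribution is a model in dimension $n-i$, and $A_i$ is the preimage of its set $A_0$. We may therefore assume that $i=0$.

*Sufficiency.* Suppose that $\dot\gamma\in A_0$ almost everywhere. By Lemma 2, $\gamma$ is tangent to $D$. Its last three coordinates are constant, because $I\subset\{0,\dots,n-5\}$. The nowhere zero form
$$\theta=dx_{n-2}-x_{n-3}\,dx_{n-1}$$
annihilates $D^{(n-3)}$, and hence $D$. For $\lambda=\theta\circ\gamma$, the two sides of (1) differ by $d\theta(\dot\gamma,Y)$. This is zero, since $d\theta=dx_{n-1}\wedge dx_{n-3}$. So $\gamma$ is abnormal.

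*Necessity.* Let $\dot\gamma=uf_0+v\partial_0$, and let $\lambda$ be a nowhere zero solution of (1) that annihilates $D$. If $n=3$, then $h_1$ never vanishes. Differentiating $\lambda(\partial_0)=\lambda(f_0)=0$ gives $uh_1=vh_1=0$, so $\dot\gamma=0$, as required.

Let $n\ge4$. A zero of a function at which its derivative exists and is nonzero is an isolated zero. There are only countably many such zeros. So for almost every $t$, the equation for $\dot\gamma$ and the system (7) hold at $t$, and

> each of the functions $h_j$ and $x_j\circ\gamma$ that vanishes at $t$ has zero derivative at $t$.

Fix such a $t$, and evaluate everything there. If $u=0$, then $\dot\gamma\in V_0\subset A_0$. Suppose that $u\ne0$.

Since $\lambda$ is nonzero and annihilates $D$, there is a $j$ with $h_0=\dots=h_j=0$ and $h_{j+1}\neq0$. Then (7) gives
$$0=\dot h_j=\pm u\,\mu_j\,h_{j+1}.$$
Hence $\mu_j=0$, so $x_s=0$ for some $s\in I$. Take the least such $s$. Then $\mu_k\ne0$ for all $k\le s$.

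If $1\le k\le s$ and $x_k=0$, then $0=\dot x_k=u\,f_0(x_k)$. By (5), this forces $k-1\notin I$ and $x_{k-1}=0$. Descending from $k=s$, we find that $s=\min I$ and $x_0=\dots=x_s=0$. Thus $\gamma(t)\in\Sigma_0$. Finally $v=\dot x_0=0$, so $\dot\gamma=uf_0=u\,\partial_{s+1}\in A_0$. ∎

**Proof of (i)⇒(iii).** Choose coordinates at $p$ and $\tilde p$ by Lemma 1. The singularity type determines $I$, so we may regard $p$ and $\tilde p$ as two points of the same model on $\mathbb R^n$. By (8), each $\Sigma_i$ contains both points or neither.

Let $\varphi$ be the translation by $\tilde p-p$. If $\Sigma_i$ contains both points, then $\varphi$ preserves it, because it is a linear subspace. If it contains neither, it misses small balls about both points. So $d\varphi(A_i(q))=A_i(\varphi(q))$ for all $i$ and all $q$ near $p$. Proposition 4 gives (iii). ∎

**Proof of (iii)⇒(i).** Shrink the neighbourhoods so that they lie in charts given by Lemma 1, and fix $0\le i\le n-4$.

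The set $A_i(q)$ is exactly the set of velocities at $q$ of $C^1$ abnormal curves of $D^{(i)}$. Indeed, a straight segment through $q$ with direction in $A_i(q)$ either has direction in $V_i$ or stays in $\Sigma_i$. In both cases it is abnormal by Proposition 4. Conversely, $A_i$ is a closed subset of the tangent bundle, so a $C^1$ curve tangent to it almost everywhere is tangent to it everywhere.

Therefore $d\varphi$ maps $A_i(q)$ onto $\tilde A_i(\varphi(q))$. But $\Sigma_i$ is precisely the set of points $q$ at which $A_i(q)$ is not a linear subspace. So $\varphi$ maps the germ of $\Sigma_i$ at $p$ onto the germ of $\tilde\Sigma_i$ at $\tilde p$. These germs are either both empty or of the same codimension. By (8), $w_i=\tilde w_i$. ∎

This completes the proof of Theorem A.
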